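# Exact M Theory Lifts of General Brane/Antibrane Configurations and Their Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact minimal area M5 curves for D4-branes and anti-D4-branes suspended between NS5-branes along $w=\pm W'(v)$, for superpotentials of any degree and any numbers of branes and antibranes. The previously known solution, that of arXiv:0705.0983, requires a cubic $W$ and equal numbers. We show that, at any string coupling, the reflection-symmetric lifts are precisely the critical points of an explicit potential for the branch points of a hyperelliptic curve. Every nondegenerate type IIB flux vacuum therefore has an exact lift at small coupling. We also prove existence far from that limit and give the curve in closed form for cubic $W$ with unequal numbers. Finally, every nonsupersymmetric lift, including the known one, has a compactly supported deformation that lowers its area. For the known solution this instability is present once the cutoff exceeds an explicit radius of order $\Delta^2/g_sN+g_sN$.

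## 1 Introduction and Summary

Metastable supersymmetry breaking [2] has a simple geometric realization in type IIB theory, where branes and antibranes wrap separated, homologous 2-cycles of a local Calabi–Yau [3]. After the geometric transition the moduli are governed by the flux potential

$$V=(\alpha+\tau N)^\dagger(\operatorname{Im}\tau)^{-1}(\alpha+\tau N),\tag{1.1}$$

whose phases were studied in [4]. The T-dual system has $n$ stacks of D4's and anti-D4's between two NS5's on $w=\pm W'(v)$, with $\deg W'=n$. In M theory it becomes one M5-brane wrapping a minimal surface [5].

Marsano, Papadodimas and Shigemori [1] found this surface exactly for $n=2$ and $N_1=N_2$. For other configurations they recovered (1.1) from the leading term of a small coupling expansion, which leaves open whether an exact solution exists. Later exact nonholomorphic curves, for deformed Seiberg–Witten theory, also have genus one [6, 7]. We know of no exact lift of the brane/antibrane system with $N_1\ne N_2$ or $n>2$.

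### 1.1 Exact lifts

The obstacle is the nonlinear Virasoro constraint. We handle it by letting all $2n$ branch points of the hyperelliptic curve vary, rather than only the $n$ moduli of type IIB. On this larger space the constraint is equivalent to stationarity of

$$U=D^\dagger(\operatorname{Im}\tau)^{-1}D+(2\pi R)^2\,V .\tag{1.2}$$

Here $R=g_s\sqrt{\alpha'}$, and $D_i$ is a period that measures the separation of the NS5's along $w$ at the $i$th stack. No expansion is involved (Theorem 1). We then prove the following.

* Every nondegenerate IIB vacuum continues to an exact lift, given by a convergent series in $R^2$ (Theorem 2).
* Lifts exist for every $W$ with simple critical points and all nonzero stack sizes, in a range where the parameters that control nonholomorphicity in [1] can be arbitrarily large (Theorem 3).
* For $n=2$ there is a closed form for any $N_1,N_2$, which contains the solution of [1] (Theorem 4).

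The principle that conformality is stationarity with respect to moduli goes back to Douglas and Courant [9]. Potentials of the same form as the two terms of (1.2) were obtained separately, as approximations in different limits, in [1, 7, 8]. What is new is that their sum on the enlarged space is exact.

### 1.2 Stability

In [1] the configuration was regarded as classically stable, decaying only by tunneling. We show that this fails for infinitely extended branes: every nonsupersymmetric lift has a negative mode, at any coupling (Theorem 5). For the solution of [1] we bound the radius at which the mode appears (Theorem 6).

General results on minimal surfaces do not decide this question. Micallef's theorems [11] cover surfaces in $\mathbb R^4$ or of genus zero, and stable nonholomorphic surfaces exist in higher codimension [12]. The theorems of [13] give instability only on some covering space. Our proof combines Micallef's complexified second variation with test fields of the kind introduced by Marković and Sagman [14].

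### 1.3 Outline

Section 2 sets up the periods and the boundary value problem. Section 3 constructs the lifts, section 4 treats stability, and section 5 discusses the scope of the results. Period identities and the elliptic computation are in the appendices.

## 2 Preliminaries

### 2.1 Curves and periods

Let $W'$ have degree $n\ge2$ and leading coefficient $g$, and fix a scale $v_0>0$. Consider the affine curve

$$\Sigma:\quad y^2=F(x)=\prod_{k=1}^{2n}(x-e_k),\tag{2.1}$$

with distinct $e_k$ joined in pairs by disjoint cuts. On the upper sheet $y\sim x^n$, and $A_i$ encircles the $i$th cut counterclockwise. For $i\le n$ let $e_i$ be an endpoint of that cut, and choose a path on the upper sheet from $e_i$ to $+\infty$.

Call a function or form odd if it changes sign under $y\to-y$. An odd holomorphic 1-form $\Omega$ is a polynomial times $dx/y$. On the upper sheet,
$$\Omega=d\big[P(x)+\rho\ln x+O(1/x)\big],$$
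where $P$ is a polynomial whose constant term we regard as part of the data. One can prescribe $P$ and the $A$-periods freely, and they determine $\Omega$. The regulated $B$-periods are

$$\Pi_i(\Omega)=\lim_{x\to+\infty}\Big[2P(x)+2\rho\ln\frac{x}{v_0}-2\int_{e_i}^x\Omega\Big],\qquad \Pi_i(\bar\Omega)=\overline{\Pi_i(\Omega)} .\tag{2.2}$$

The differences $\Pi_i-\Pi_j$ are the compact $B$-periods.

Let $\omega_j$ have $P=0$ and $\oint_{A_i}\omega_j=\delta_{ij}$. These forms are a basis for the span of $x^mdx/y$, $0\le m<n$. Let $\Omega_W$ have $P=W'$ and vanishing $A$-periods. Define

$$\tau_{ij}=\Pi_i(\omega_j),\qquad Y=\operatorname{Im}\tau,\qquad D_i=\Pi_i(\Omega_W).\tag{2.3}$$

The matrix $Y$ is symmetric, and positive for large $v_0$. We write $\mathcal M$ for the space of curves (2.1), marked with cuts and paths, on which $Y>0$. The $e_k$ are local coordinates on $\mathcal M$.

We need three facts, proved in Appendix A. The first is

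$$D_j=2\oint_\infty W'\omega_j ,\tag{2.4}$$

with the integral taken over a large circle on the upper sheet.

The second is Rauch's variational formula [10], adapted to (2.2). If $P$ and the $A$-periods of $\Omega$ are held fixed, then

$$\frac{\partial\,\Pi_j(\Omega)}{\partial e_k}=\pi i\,\Omega(e_k)\,\omega_j(e_k).\tag{2.5}$$

Here $\Omega(e_k)$ is the value of $\Omega/d\sqrt{x-e_k}$ at the branch point.

The third concerns small cuts. For $F=\prod_i[(x-a_i)^2-4t_i]$ with distinct $a_i$,

$$\tau_{ii}=\frac1{2\pi i}\ln\frac{t_i}{v_0^2}+O(t),\qquad \tau_{i\neq j}=\frac1{\pi i}\ln\frac{a_i-a_j}{v_0}+O(t),\qquad D_i=2W'(a_i)+O(t).\tag{2.6}$$

Each $O(t)$ is holomorphic in $(a,t)$ and vanishes at $t=0$.

### 2.2 The minimal area problem

We use the coordinates $v$, $w$ and $s=(x^6+ix^{10})/R$ of [1], with $s\sim s+2\pi i$. The fluxes $N^i$ are integers, negative for antibranes, and $N_i=|N^i|$. The couplings $\alpha_i$ may differ by integers.

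A *lift* is a point of $\mathcal M$ together with harmonic $v,w,s$ on $\Sigma$ satisfying four conditions.

1. $v$ is even, while $w$ and $ds$ are odd. This is the reflection that exchanges the NS5's.
2. At infinity on the upper sheet, $\partial_xv\to1$, $|\nabla s|=O(1/|x|)$, and $w=W'(x)+\kappa\ln|x/v_0|+o(1)$ for some constant $\kappa$.
3. $\oint_{A_i}ds=2\pi iN^i$ and $\Pi_i(ds)=-2\pi i\alpha_i$.
4. The Virasoro constraint holds:
$$\partial v\,\partial\bar v+\partial w\,\partial\bar w+R^2\,\partial s\,\partial\bar s=0 .\tag{2.7}$$

We identify lifts that differ by translations of $v$ and $s$. The logarithm in $w$ is the bending caused by tilted D4's [1]. The antiholomorphic part of $v$ is left free.

## 3 The General Brane/Antibrane System

### 3.1 An exact potential

**Theorem 1.** *For any $W,N,\alpha$ and $R>0$, lifts correspond one-to-one to critical points of $U$ on $\mathcal M$. The lift at a critical point is*

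$$\begin{aligned}
dw&=\Omega_W+\tfrac i2\,(Y^{-1}D)\cdot(\omega-\bar\omega),\\
ds&=2\pi i\,N\cdot\omega-\pi\,\big(Y^{-1}(\alpha+\tau N)\big)\cdot(\omega-\bar\omega),\\
v&=x+\overline{\int q\,dx},\qquad q\,dx^2=-\partial w\,\partial\bar w-R^2\,\partial s\,\partial\bar s ,
\end{aligned}\tag{3.1}$$

*where $q$ is a polynomial of degree at most $n-2$.*

*Proof.* We treat $Z=w$ and $Z=Rs$ together, setting respectively
$$(\Omega,E)=(\Omega_W,\,D)\qquad\text{and}\qquad(\Omega,E)=\big(2\pi iR\,N\cdot\omega,\ 2\pi iR(\alpha+\tau N)\big).$$
Then $U=\sum_ZE^\dagger Y^{-1}E$.

By conditions 1–3, $dZ-\Omega$ is a combination of the $\omega_j$ and $\bar\omega_j$ with zero $A$-periods. It therefore equals $c\cdot(\omega-\bar\omega)$ for some vector $c$. An odd $w$ vanishes at the branch points, so condition 2 gives $\Pi_i(dw)=0$. For both choices of $Z$, the $B$-period conditions thus read $E+2iYc=0$. This gives the first two lines of (3.1). Conversely, those lines satisfy conditions 1–3 at every point of $\mathcal M$, with $w$ single valued and $s$ single valued modulo $2\pi i$.

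The $(1,0)$ parts are
$$\partial Z=\Omega+\tfrac i2\,\omega^TY^{-1}E,\qquad \partial\bar Z=\tfrac i2\,E^\dagger Y^{-1}\omega .$$
Both $E$ and $\tau$ are holomorphic in $e_k$. By (2.5), $\partial_kE=\pi i\,\Omega\,\omega$ and $\partial_kY=\frac\pi2\,\omega\omega^T$, with all forms evaluated at $e_k$. Hence

$$\partial_k\big(E^\dagger Y^{-1}E\big)=\pi i\,\big(E^\dagger Y^{-1}\omega\big)\Big(\Omega+\tfrac i2\,\omega^TY^{-1}E\Big)=2\pi\,\partial Z(e_k)\,\partial\bar Z(e_k).\tag{3.2}$$

Now write
$$(\partial w,\ \partial\bar w,\ \partial s,\ \partial\bar s)=(r,\ \tilde r,\ h,\ \tilde h)\,\frac{dx}y .$$
The polynomial $r$ has degree $2n-1$, and the other three have degree at most $n-1$. The definition of $q$ becomes

$$qF+r\tilde r+R^2h\tilde h=0.\tag{3.3}$$

So $q$ is a rational function, $O(x^{n-2})$ at infinity, with at most simple poles at the $e_k$. Since $(d\sqrt{x-e_k})^2=dx^2/4(x-e_k)$, equation (3.2) says

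$$\frac{\partial U}{\partial e_k}=-8\pi\operatorname*{Res}_{x=e_k}q .\tag{3.4}$$

An even harmonic $v$ is a harmonic function on the $x$-plane. Thus $\partial_xv$ is entire, and equals 1 by Liouville's theorem. The constraint (2.7) then requires the entire function $\partial_x\bar v$ to equal $q$. This is possible exactly when all the residues (3.4) vanish, and it then determines $v$ up to a constant. ∎

Equation (3.3) also identifies the supersymmetric lifts. Comparing degrees shows that $q=0$ if and only if $\tilde r=0$, and that in this case $h\tilde h=0$. The curve is then holomorphic in $(v,w,s)$ or in $(v,w,\bar s)$.

In every other case $v$ has a growing antiholomorphic part, in line with the boundary condition problems found in [1, 6, 15]. For $n=2$ this part is linear in $\bar x$. For $n\ge3$ it can have degree up to $n-1$, so it may overtake $x$ at large distance, although it remains small compared with $w$.

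### 3.2 Comparison with IIB

The IIB curves [16] form the locus $\mathcal C\subset\mathcal M$ on which $g^2F=W'^2-f$ with $\deg f\le n-1$.

**Theorem 2.** *Every nondegenerate critical point of $V|_{\mathcal C}$ continues, for small $R$, to a locally unique lift. This lift is analytic in $R^2$, and its Morse index as a critical point of $U$ equals the original index. Conversely, if a sequence of lifts with $R\to0$ converges to a point of $\mathcal C$, that point is critical for $V|_{\mathcal C}$.*

*Proof.* Write $F=x^{2n}+\sum_mF_mx^{2n-m}$ and $W'/y=g+\sum_{m\ge1}b_mx^{-m}$. By (2.4), $D$ is an invertible matrix times $(b_1,\dots,b_n)$. So $D=0$ exactly when $gy=W'+O(1/x)$, which is the definition of $\mathcal C$. Moreover, $b_m+\frac g2F_m$ depends only on $F_1,\dots,F_{m-1}$. Therefore $D$ and $u=(F_{n+1},\dots,F_{2n})$ are local coordinates near $\mathcal C$.

Put $\epsilon=(2\pi R)^2$. The equation $\partial_DU=0$ reads $Y^{-1}\bar D=O(|D|^2)+O(\epsilon)$, so near $\mathcal C$ it forces $D=\epsilon D'$ with $D'$ bounded. After division by $\epsilon$, the critical point equations are

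$$Y^{-1}\bar D'+\partial_DV=O(\epsilon),\qquad \partial_uV=O(\epsilon),\tag{3.5}$$

with the left sides evaluated at $D=0$. The second equation proves the converse statement.

At $\epsilon=0$ the Jacobian of (3.5) in $(D',u)$ is block triangular, with diagonal blocks given by $Y^{-1}$ and the Hessian of $V|_{\mathcal C}$. The analytic implicit function theorem gives the continuation.

The Hessian of $U$ has a positive $DD$ block of order one, mixed blocks $O(\epsilon)$, and $uu$ block $\epsilon\operatorname{Hess}V|_{\mathcal C}+O(\epsilon^2)$. Taking the Schur complement shows that the indices agree. ∎

The approximate curves of [1] at these vacua are thus the leading terms of convergent expansions.

### 3.3 Existence for arbitrary numbers of branes

Theorem 2 presupposes an IIB vacuum, and it gives no control over the allowed range of $R$. We now remove both limitations.

Write $\alpha_i=-\beta_i-iL$ with $\beta_i$ real, so that $2\pi RL$ is the separation of the NS5's along $x^6$ at the scale $v_0$. Let $\lambda=R^2L$, and let $\sum'$ denote a sum over pairs with $N^i>0>N^j$.

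**Theorem 3.** *Suppose all $N^i$ are nonzero.*

*(a) If $W'$ has simple zeros, there are $L_0,\delta>0$, depending only on $W,N,v_0$, such that a lift exists for every $\beta$ whenever $L>L_0$ and $R^2L<\delta$. It is a nondegenerate local minimum of $U$, with one small cut near each zero of $W'$.*

*(b) For any fixed $\lambda>0$, every nondegenerate critical point, with distinct $a_i$, of*
$$\Phi_\lambda(a)=\sum_iN_i|W'(a_i)|^2+4\pi\lambda\sum{}'N_iN_j\ln|a_i-a_j|\tag{3.6}$$
*gives a lift for all large $L$, with cuts near the $a_i$.*

*These lifts are immersed. They are nonsupersymmetric if both signs occur among the $N^i$.*

The function (3.6) balances the stretching of the D4's against their attraction to the antibranes. Balancing conditions of this type are familiar from Traizet's construction of minimal surfaces with small necks [17].

*Proof.* Let $|N|=(N_i)$ and $\mathbf 1=(1,\dots,1)$, and define
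$$z=(\operatorname{Re}\tau)N-\beta+i\,\big(Y|N|-L\mathbf 1\big).$$
The equations $z=0$ are the leading order vacuum equations of [3]. Expanding both sides verifies the exact identity

$$V=z^\dagger Y^{-1}z-4\sum{}'N_iN_jY_{ij}+2L\sum_i(N_i-N^i).\tag{3.7}$$

Use the coordinates of (2.6), with $t_i=v_0^2e^{2\pi iu_i}$, and replace $u_i$ by the variable $\hat z_i$ defined by
$$\sqrt L\,\hat z_i=N^i\operatorname{Re}u_i-\beta_i+i\,(N_i\operatorname{Im}u_i-L).$$
For $|\hat z|\le1$, the $t_i$ and their $\hat z$-derivatives are exponentially small in $L$. Equation (2.6) then gives
$$z=\sqrt L\,\hat z+O(1),\qquad LY^{-1}=\operatorname{diag}(N_i)+O(L^{-1/2}).\tag{3.8}$$
These estimates hold in the $C^2$ norm in $(\hat z,a)$, uniformly in $\beta$ and on compact sets of distinct $a_i$. In particular $Y>0$.

For (b), substituting into (1.2) gives
$$\frac U{(2\pi R)^2}=\text{const}+\sum_iN_i|\hat z_i|^2+\frac{\Phi_\lambda(a)}{\pi^2\lambda}+O(L^{-1/2})$$
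in $C^2$. A nondegenerate critical point survives a small $C^2$ perturbation.

For (a) we need uniformity as $\lambda\to0$. Since $W''\ne0$ at the zeros of $W'$, the last equation of (2.6) can be solved for $a$ as a holomorphic function of $(D,t)$ near the origin. Set $D=2\pi\sqrt\lambda\,\hat D$. On the unit ball in $(\hat z,\hat D)$,
$$\frac U{(2\pi R)^2}=\text{const}+\sum_iN_i\big(|\hat z_i|^2+|\hat D_i|^2\big)+O\big(L^{-1/2}+\lambda^{1/2}\big)$$
in $C^2$. For large $L$ and small $\lambda$ this function is strictly convex and has an interior minimum. Theorem 1 supplies the lift.

Away from the branch points $\partial v\neq0$, so the map is an immersion there. At the branch points we use
$$\partial(s-\bar s)=\sum_j(2\pi iN^j+2\operatorname{Re}c_j)\,\omega_j,\qquad c=-\pi Y^{-1}(\alpha+\tau N).$$
The vector $c$ is bounded by (3.8). At the ends of the $i$th cut, $\omega_j/\omega_i\to0$ for $j\ne i$ and $\omega_i\neq0$ (Appendix A.2). The coefficient of $\omega_i$ has modulus at least $2\pi N_i$, so the form does not vanish there.

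Finally, $s$ can be holomorphic or antiholomorphic only if $YN=\pm L\mathbf 1$. But $(YN)_i/L\to\operatorname{sign}N^i$, which excludes this when the signs are mixed. ∎

The potential $U$ is invariant under a simultaneous rescaling of $x$, $v_0$ and the argument of $W'$. It is also homogeneous in $(W',R)$. So if the zeros of $W'$ have a fixed shape of size $\Delta$, and $v_0/\Delta$ is fixed, the condition in (a) is
$$R^2L<\delta'\,|g|^2\Delta^{2n},$$
with $\delta'$ independent of $g$ and $\Delta$. This allows arbitrarily large $R/\Delta$. It also allows $R$ to be exponentially larger than the radii $|t_i|^{1/2}$ of the tubes, far outside the range of the expansion in [1].

### 3.4 A closed form for the cubic superpotential

Take $n=2$, with $N_1$ branes and $N_2$ antibranes. Let $\sigma,\zeta,\wp$ be the Weierstrass functions with periods $\ell>0$ and $2\pi i$, let $g_2$ be the usual invariant, and put $\eta=2\zeta(\ell/2)/\ell$. For $0<a<\ell$ and $z_\pm=z\pm a/2$, define

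$$\begin{aligned}
x&=\zeta(z_+)-\zeta(z_-)-\zeta(a),& y&=dx/dz,\\
\mathcal G&=\ln\frac{\sigma(z_+)}{\sigma(z_-)}-\eta az,\qquad& H&=\Big(2\eta-\frac1\ell\Big)z+\frac{\bar z}\ell-\zeta(z_+)-\zeta(z_-).
\end{aligned}\tag{3.9}$$

Below, $\wp$ and $\wp'$ without an argument are evaluated at $a$. For real $\gamma\neq0,-2/\ell$, set
$$\nu=\frac a\ell,\qquad b=\eta a-\zeta(a),\qquad x_0=\frac{\gamma\ell\,b}{\gamma\ell+2},\qquad m=\wp'+x_0\Big(2\eta-\wp-\frac2\ell\Big).$$
Define $Q_0,Q_1,Q_2$ by

$$\begin{aligned}Q(x)&=(6\wp-2x_0^2)x^2+(2m+6\wp x_0-8\wp')x-2mx_0-2(g_2-3\wp^2)+\gamma(x-x_0)^2\\&=Q_0+Q_1(x-b)+Q_2(x-b)^2 ,\end{aligned}\tag{3.10}$$

and let
$$n_1=N_1-N_2,\quad n_0=\nu N_1+(1-\nu)N_2,\quad C^2=\frac{R^2n_0^2}{4\gamma Q_0},\quad c^2=n_1^2-n_0^2\,\frac{Q_2}{Q_0}.$$

**Theorem 4.** *Suppose that $\gamma Q_0>0$, $c^2>0$ and*
$$2n_1Q_0=n_0Q_1 .\tag{3.11}$$
*Then for every $X>0$,*
$$\begin{aligned}
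v&=Xx-\frac{2\gamma C^2}X\,\bar x,\\
w&=C\,\big(y+2x_0H+2\gamma\operatorname{Re}\mathcal G\big),\\
s&=c\operatorname{Re}\mathcal G+i\operatorname{Im}\big(n_1\mathcal G+n_0z\big)
\end{aligned}\tag{3.12}$$
*is a lift with fluxes $(N_1,-N_2)$, $\alpha_1=\alpha_2$ and $g=C/X^2$. For all $N_1,N_2\ge1$, all $\gamma\in(-\frac12,0)$ and all sufficiently large $\ell$, some $a$ satisfies these conditions.*

The proof is in Appendix B. As $\ell\to\infty$, one has $a/\ell\to N_2/(N_1+N_2)$, and the direction of bending is rotated from $x^6$ into $w$ by an angle with $\sin^2\theta=-2\gamma$. The tilt is therefore not required to be small.

When $N_1=N_2=N$, the choice $a=\ell/2$ gives $b=x_0=m=\wp'=0$ and solves (3.11) for every $\ell$. Put $\gamma=-6\wp\sin^2\theta$, and measure $x$ and $y$ in units of $\sqrt{3\wp}$ and $3\wp$. Then (3.12) becomes

$$\begin{gathered}
y^2=(x^2-1)^2-d,\qquad G=\operatorname{Re}\int\frac{x\,dx}y,\qquad v=\frac\Delta2\,x+\frac{K^2}{2\Delta}\,\bar x,\\
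w=\frac{K\,y}{4\sin\theta}-K\sin\theta\;G,\qquad x^6=K\cos\theta\;G,\qquad x^{10}=K\sqrt{1-d}\;\operatorname{Im}\int\frac{dx}y .
\end{gathered}\tag{3.13}$$

The constants are
$$\Delta^2=12\wp X^2,\qquad d=\frac{12\wp^2-g_2}{9\wp^2}\in(0,1),\qquad K=2RNr_0,\qquad r_0^2=\frac{3\wp}{4(g_2-3\wp^2)} .$$
This is the solution of [1], with torus modulus $i\ell/2\pi$ and the same $r_0$ and $\theta$.

## 4 Are the Lifts Stable?

Minimizing $U$ compares curves with the same $W'$. Classical stability asks something different: whether the area can be lowered at second order by a deformation of compact support.

### 4.1 The second variation

Let $\phi$ be the $x$-derivative of the embedding. We list components in the order $(v,\bar v,w,\bar w,Rs,R\bar s)$, so the complex bilinear Euclidean product is $\phi\cdot\psi=\frac12(\phi^v\psi^{\bar v}+\phi^{\bar v}\psi^v+\cdots)$. Then
$$\phi=\Big(1,\ q,\ \frac ry,\ \frac{\tilde r}y,\ \frac{Rh}y,\ \frac{R\tilde h}y\Big),\qquad\phi\cdot\phi=0 .$$

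For a real displacement $\Psi$, let $S$ be the tangential $2\times2$ block of $\nabla\Psi$ in an orthonormal frame. The second derivative of the area element is
$$|\nabla^\perp\Psi|^2+2\det S=|\nabla\Psi|^2-(S_{11}-S_{22})^2-(S_{12}+S_{21})^2 .$$
In conformal coordinates the second variation of area is therefore

$$I(\Psi)=4\int\Big[\partial\Psi\cdot\bar\partial\Psi-\frac{2\,(\phi\cdot\partial\Psi)(\bar\phi\cdot\bar\partial\Psi)}{|\phi|^2}\Big]d^2x .\tag{4.1}$$

Its density is bounded in absolute value by $|\nabla\Psi|^2$, so $I$ is continuous in the conformally invariant Dirichlet norm. Let $\overline\Sigma$ be $\Sigma$ with its two points at infinity added. Using logarithmic cutoffs, any smooth field on $\overline\Sigma$ can be approximated in this norm by fields vanishing near any given finite set. It thus suffices to find a smooth real field on $\overline\Sigma$ with $I<0$.

We look for it among the real and imaginary parts of

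$$\Psi=\psi-\chi\,\xi\,\phi .\tag{4.2}$$

Here $\psi$ is a vector of holomorphic functions on $\Sigma$, and $\xi(x)$ is a rational function such that $\psi-\xi\phi$ is bounded at infinity. The smooth function $\chi$ equals 1 near infinity and vanishes on a disc containing the $e_k$ and the finite poles of $\xi$.

Then $\Psi$ is smooth on $\overline\Sigma$. Since $\phi\cdot\phi=\phi\cdot\phi'=0$,
$$\bar\partial\Psi=-(\xi\,\bar\partial\chi)\,\phi,\qquad \phi\cdot\partial\Psi=\phi\cdot\psi' .\tag{4.3}$$
Equation (4.1) gives
$$I(\operatorname{Re}\Psi)+I(\operatorname{Im}\Psi)=2\int\Big[|\partial\Psi|^2+|\bar\partial\Psi|^2-2\,\frac{|\phi\cdot\partial\Psi|^2+|\bar\phi\cdot\bar\partial\Psi|^2}{|\phi|^2}\Big]d^2x .$$
The first two terms have equal integrals on the compact surface. They cancel the last term, because $\bar\partial\Psi$ is parallel to $\phi$. Hence

$$I(\operatorname{Re}\Psi)+I(\operatorname{Im}\Psi)=-4\int\frac{|\phi\cdot\psi'|^2}{|\phi|^2}\,d^2x .\tag{4.4}$$

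### 4.2 A negative mode

**Theorem 5.** *Every lift is either holomorphic, in $(v,w,s)$ or in $(v,w,\bar s)$, or has a compactly supported deformation with negative second variation of area.*

*Proof.* Let $[\,\cdot\,]_+$ denote the polynomial part at infinity, and take
$$\xi=\frac Fr,\qquad\psi=\big([\xi]_+,\ [q\xi]_+,\ y,\ 0,\ 0,\ 0\big).$$
The first two components of $\psi-\xi\phi$ decay, and the third vanishes. Each of the last three is $y/r=O(x^{1-n})$ times a polynomial of degree at most $n-1$, and so is bounded. Thus (4.4) applies, with
$$2\,\phi\cdot\psi'=[q\xi]_+'+q\,[\xi]_+'+\frac{\tilde rF'}{2F}.$$

The residue of the right side at $e_k$ is $\tilde r(e_k)/2$. Since $\deg\tilde r<2n$, this expression can vanish identically only if $\tilde r=0$. That is the holomorphic case of section 3.1. Otherwise (4.4) is strictly negative. ∎

### 4.3 How large must the brane be?

**Theorem 6.** *Take the part of the solution (3.13) with $|\Delta x/2|\le v_0$ and hold its boundary fixed. For every $d$ and $\theta$, it is unstable if*
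$$v_0\ \ge\ 4\Big(\frac{\Delta^2}K+K\Big).\tag{4.5}$$

*Proof.* Put $p=x^2-1$, so that $F=p^2-d$. In (4.2) take
$$\xi=\frac F{xp},\qquad\psi=\Big(\frac{\Delta x}2,\ \frac{K^2x}{2\Delta},\ \frac{Ky}{2\sin\theta},\ 0,\ 0,\ 0\Big),$$
with $\chi$ rising from 0 to 1 on $2\le|x|\le3$. With $\phi$ computed from (3.13), $\psi-\xi\phi$ is bounded at infinity, and
$$\phi\cdot\psi'=\frac{K^2}4\Big(1-\frac{x^2p}F\Big),\qquad \xi\,\phi\cdot\psi'=-\frac{K^2}4\,\frac{p+d}{xp}.$$

Regard (4.1) as a complex quadratic form. Equation (4.3) and Stokes' theorem on the two sheets give
$$I(\Psi)=4\int\bar\partial\chi\;\xi\,\phi\cdot\psi'\,d^2x=\frac8{2i}\oint_{|x|=3}\xi\,\phi\cdot\psi'\,dx=-2\pi K^2 .$$
The real part of $I(\Psi)$ is $I(\operatorname{Re}\Psi)-I(\operatorname{Im}\Psi)$. Adding (4.4), the real field $J=2\operatorname{Re}\Psi$ satisfies
$$I(J)\le-4\pi K^2.\tag{4.6}$$

It remains to cut $J$ off. For $|x|\ge3$ it is harmonic, with components
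$$\delta v=\frac\Delta2\,u+\frac{K^2}{2\Delta}\,\bar u,\qquad(\delta w,\delta x^6)=K(\sin\theta,-\cos\theta)\operatorname{Re}f,\qquad\delta x^{10}=-K\sqrt{1-d}\,\operatorname{Im}\frac fx ,$$
where $u=1/x+d/(xp)$ and $f=y/p$. In particular $|J|\to K$ at infinity.

For $|x|\ge4$, use $|p|\ge|x|^2-1$, $f^2=1-d/p^2$ and $f'=2d\,x/(p^3f)$ to get
$$|x^2u'|\le1+\tfrac{49}{225},\qquad|x^2f'|\le0.04,\qquad|x^2(f/x)'|\le1.02 .$$
It follows that
$$|x|^4|\nabla J|^2\le\frac34\Big(\Delta^2+\frac{K^4}{\Delta^2}\Big)+1.05\,K^2\le\frac34\Big(\Delta+\frac{K^2}\Delta\Big)^2 .$$
Set $\rho=2(\Delta/K+K/\Delta)\ge4$. The integral $\mathcal E$ of $|\nabla J|^2$ over $|x|>\rho$, on both sheets, is then at most $3\pi K^2/8$.

Define $\tilde J$ to equal $J$ for $|x|\le\rho$, to vanish for $|x|\ge4\rho$, and to be harmonic in between. In the two annuli, the constant Fourier mode has Dirichlet integral $4\pi K^2/\ln4$. The $k$th mode contributes $\coth(|k|\ln4)\le17/15$ times its share of $\mathcal E$. Therefore
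$$I(\tilde J)\le I(J)+\mathcal E+\frac{17}{15}\mathcal E+\frac{4\pi K^2}{\ln4}\le\pi K^2\Big(-4+\frac45+\frac4{\ln4}\Big)<0 .$$
The support $|x|\le4\rho$ lies in the given region when (4.5) holds. ∎

## 5 Discussion

### 5.1 The instability and the IIB potential

The IIB potential has a large-cutoff instability of its own [1, 4]. For large $\ell$, the symmetric vacuum stops being a minimum of $V$ when $\ln(v_0/\Delta)$ is of order $e^{\ell/2}$. The effect in Theorem 6 sets in much earlier. As $\ell\to\infty$ one has $r_0\to1$, and the radius (4.5) tends to the finite value $2\Delta^2/RN+8RN$. There is thus a wide range of cutoffs for which $V$ has a local minimum while the M5 is unstable.

The reason can be seen heuristically. Shifting the constant term of $W'$ moves the stacks together, yet it displaces the brane at radius $v_0$ by a normal distance of only $O(v_0^{1-n})$. Holding a distant boundary fixed therefore does little to fix this coupling, which the IIB potential treats as frozen. Our results do not affect constructions in which some other mechanism stabilizes $W'$.

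### 5.2 Scope and future directions

All of our statements concern the Nambu–Goto action. They apply to an NS5 or M5 under the conditions on curvature and separation of sheets given in Appendix A of [1]. We have not determined when the immersed curves of Theorem 3 are embedded.

Theorem 1 classifies only reflection-symmetric lifts with the growth specified in section 2.2. It holds at all couplings, but it does not assert that $U$ always has a critical point. Locating the boundary of the existence region is now a finite-dimensional problem.

Theorem 6 is an upper bound on the radius at which stability is lost. A matching lower bound would show how large a local model can be while remaining metastable.

## Appendix A. Period Identities

### A.1 Derivation of (2.4) and (2.5)

Let $f=W'+O(1/x)$ be the primitive of $\Omega_W$. It is single valued on the upper sheet, and (2.2) gives $D_i=2f(e_i)$. Near the $i$th cut $f-f(e_i)$ is odd, so $(f-f(e_i))\,\omega_j$ is even and holomorphic in $x$ across the cut. Thus
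$$\oint_\infty W'\omega_j=\oint_\infty f\omega_j=\sum_if(e_i)\oint_{A_i}\omega_j=\tfrac12D_j ,$$
which is (2.4).

For (2.5), let a dot denote $\partial/\partial e_k$ at fixed $x$. The form $\dot\Omega$ has zero $A$-periods and is $O(dx/x^2)$, so $u=\int_\infty^x\dot\Omega$ is single valued on the upper sheet. Differentiating
$$\int_{e_i}^x\Omega=P+\rho\ln(x/v_0)-\tfrac12\Pi_i+O(1/x)$$
shows that $u-\frac12\dot\Pi_i$ is odd near the $i$th cut. Its only singularity is $-\Omega(e_k)/(2\sqrt{x-e_k})$, present when $e_k$ lies on that cut.

Hence $(u-\frac12\dot\Pi_i)\,\omega_j$ is meromorphic in $x$ near the cut, with residue $-\frac14\Omega(e_k)\omega_j(e_k)$ at $e_k$ and no other pole. Contracting the large circle onto the cuts gives
$$0=\oint_\infty u\,\omega_j=\tfrac12\dot\Pi_j-\tfrac{\pi i}2\,\Omega(e_k)\,\omega_j(e_k),$$
which is (2.5).

### A.2 Small cuts

Outside fixed discs around the $a_i$, the function $y$ is holomorphic in $(a,t)$, including at $t=0$. So are the $A$-periods of $x^mdx/y$, and hence the $\omega_j$. At $t=0$ we have $\omega_j=dx/[2\pi i(x-a_j)]$. With (2.4), this gives the formula for $D$ in (2.6).

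Inside the $i$th disc put $x-a_i=\varsigma+t_i/\varsigma$. Then $\omega_j=g_{ij}(x)\,d\varsigma/\varsigma$, with $g_{ij}$ holomorphic in $(x,a,t)$. At $t=0$,
$$g_{ij}=\frac{x-a_i}{2\pi i\,(x-a_j)} .$$
In particular $g_{ij}\to\delta_{ij}/2\pi i$ at the ends of the cut, as used in Theorem 3.

The symmetry $\varsigma\to t_i/\varsigma$ and the normalization of the $A$-periods give the Laurent expansion
$$g_{ij}=\frac{\delta_{ij}}{2\pi i}+\sum_{m\ge1}g_{ij,m}\big(\varsigma^m+t_i^m\varsigma^{-m}\big).$$
The primitive of $\omega_j$ vanishing at the branch point is therefore
$$\frac{\delta_{ij}}{2\pi i}\ln\frac\varsigma{\sqrt{t_i}}+\sum_{m\ge1}\frac{g_{ij,m}}m\big(\varsigma^m-t_i^m\varsigma^{-m}\big).$$
On the boundary of the disc the sum is holomorphic in $(a,t)$. So $\tau_{ij}-\delta_{ij}\ln t_i/2\pi i$ is holomorphic, and evaluating it at $t=0$ gives (2.6).

By (2.5), $\tau-\tau^T$ is locally constant. Shrinking the cuts and using (2.6) shows that it is real, so $Y$ is symmetric. On vectors whose entries sum to zero, $Y$ is positive by Riemann's bilinear relations. Its dependence on the scale is $\pi^{-1}\ln v_0\,\mathbf 1\mathbf 1^T$, so $Y>0$ for large $v_0$.

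## Appendix B. The Exact Solution for Unequal Numbers

### B.1 Verification of (3.12)

The addition theorem for $\zeta$ and the Laurent expansion at $z=-a/2$ give
$$x^2=\wp(z_+)+\wp(z_-)+\wp,\qquad y^2=x^4-6\wp x^2+4\wp'x+g_2-3\wp^2 .$$
Under $z\to z+\ell$ and $z\to z+2\pi i$, the function $\zeta$ shifts by $\eta\ell$ and $2\pi i(\eta-1/\ell)$ respectively. It follows that $H$ and $\operatorname{Re}\mathcal G$ are single valued. Both are odd, and with $\partial=\partial_z$,
$$\partial\mathcal G=x-b,\qquad\partial H=x^2+2\eta-\wp-\frac1\ell,\qquad\partial\bar H=\frac1\ell .$$

The definition of $x_0$ is equivalent to $\gamma b=\gamma x_0+2x_0/\ell$. Using this,
$$\partial\bar w=C\gamma(x-x_0),\qquad\partial w=C\big[2x^3+2x_0x^2-6\wp x+2m+\gamma(x-x_0)\big],$$
while $\partial v\,\partial\bar v=-2\gamma C^2y^2$. The terms in $x^4$ and $x^3$ cancel in the sum, leaving
$$\partial v\,\partial\bar v+\partial w\,\partial\bar w=\gamma C^2Q(x).$$
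We also have
$$4\,\partial s\,\partial\bar s=c^2(x-b)^2-\big[n_1(x-b)+n_0\big]^2 .$$
So (2.7) is equivalent to the three equations
$$R^2n_0^2=4\gamma C^2Q_0,\qquad2R^2n_0n_1=4\gamma C^2Q_1,\qquad R^2(n_1^2-c^2)=4\gamma C^2Q_2 .$$
These are the definition of $C$, condition (3.11), and the definition of $c$.

The upper sheet is the strip $0<\operatorname{Re}z<\ell/2$, whose edges are the two cuts. By the quasiperiodicity of $\sigma$, the mean of $x-b$ is $1-\nu$ along $\operatorname{Re}z=0$ and $-\nu$ along $\operatorname{Re}z=\ell/2$. The edges have opposite orientations, so the fluxes are
$$n_0+(1-\nu)n_1=N_1,\qquad-(n_0-\nu n_1)=-N_2 .$$
Along $\operatorname{Im}z=\pi$ the function $x$ is real, so the compact $B$-period of $ds$ vanishes.

Near $z=a/2$, the functions $y$, $H$ and $\operatorname{Re}\mathcal G$ equal $x^2$, $x$ and $\ln|x|$ respectively, up to constants and decaying terms. This is condition 2 of section 2.2 in the coordinate $Xx$, with a quadratic $W'$ of leading coefficient $C/X^2$.

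### B.2 Solving (3.11)

Let $\ell\to\infty$ at fixed $\gamma$. Uniformly for $\nu$ in compact subsets of $(0,1)$, the standard degeneration of the Weierstrass functions gives
$$\wp\to\tfrac1{12},\qquad\wp'\to0,\qquad g_2\to\tfrac1{12},\qquad\zeta(a)+\tfrac a{12}\to\tfrac12,\qquad\ell\big(\eta+\tfrac1{12}\big)\to1 .$$
Hence $b$ and $x_0$ tend to $b_*=\nu-\frac12$, and $m\to-b_*/4$. With $\mu=\nu(1-\nu)$,
$$Q\to2\mu\big(x^2-\tfrac14\big)+\gamma(x-b_*)^2,\qquad(Q_0,Q_1,Q_2)\to\big(-2\mu^2,\ 4\mu b_*,\ 2\mu+\gamma\big).$$
It follows that
$$2n_1Q_0-n_0Q_1\ \to\ -2\mu\,\big[\nu N_1-(1-\nu)N_2\big].$$

The limit changes sign at $\nu=N_2/(N_1+N_2)$. By the intermediate value theorem, (3.11) has a nearby solution for all large $\ell$. Along these solutions,
$$C^2\to-\frac{R^2(N_1+N_2)^2}{2\gamma},\qquad c^2\to(1+2\gamma)(N_1+N_2)^2 .$$
Both limits are positive for $-\frac12<\gamma<0$. This completes the proof of Theorem 4. ∎
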